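\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}
\def\A{\mathbb A}\def\cH{\mathcal H}\def\cO{\mathcal O}\def\x{\mathbf x}
\def\lay{\mathcal L}
\DeclareMathOperator{\conj}{conj}\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ind}{ind}

\title[Wall-crossing invariance in all genera]{Wall-crossing invariant sums of Welschinger numbers in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Finashin and Kharlamov found a signed count of real rational curves of fixed anticanonical degree that is the same for all real del Pezzo surfaces of a given degree $K^2\le3$ with non-empty real locus. We extend their theorem to curves of arbitrary genus.
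\end{abstract}
\maketitle

\setlength\epigraphwidth{.55\textwidth}
\epigraph{Nothing at all takes place in the universe in which some rule of maximum or minimum does not appear}{L.~Euler}

\section{Introduction}

\subsection{Problem formulation}
Welschinger's signed count of real rational curves \cite{W} is unchanged by deformations of the surface. It usually jumps at a \emph{wall}, where the surface acquires a node and its real structure changes. Finashin and Kharlamov \cite{FK} removed these jumps for del Pezzo surfaces of degree $K^2\le 3$. They twisted the signs by a $\mathrm{Pin}^-$-structure and summed over all divisor classes of a given anticanonical degree $m$. In \cite{FK2} they refined these sums and carried them over to conic bundles. Both papers concern curves of genus $0$.

In genus $g>0$ the difficulty starts earlier. With Welschinger's signs, the number of curves through $m+g-1$ points depends on the points \cite{IKS}, and summing over divisor classes does not repair this (see Section \ref{naive}). Invariants of positive genus have been constructed when the real locus has more than $g$ components \cite{Sh}, and for special constraints on toric surfaces \cite{IS,SS}. These constructions do not cover all real forms of a given surface. This suggests a question:
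\emph{Is there a signed count of real curves of genus $g$ that extends the count of \cite{FK} and depends neither on the constraints nor on the real structure?}

We show that there is one, in every genus and on all the surfaces of the main theorem of \cite{FK}. We keep the $m-1$ point constraints, place them on an anticanonical curve, and replace the $g$ missing point conditions by an extremality condition.

\subsection{Main results}
Let $X$ be a real del Pezzo surface of degree $d=K^2\le3$ with $X_\R\ne\varnothing$. As in \cite{FK}, the \emph{layer} $\lay^m_\R$ is the finite set of real effective classes $\alpha$ with $-K\alpha=m$, and $\hat q$ is the $\Z/4$-valued quadratic function of a basic $\mathrm{Pin}^-$-structure (see Section \ref{pin}).

A \emph{constraint} consists of a non-singular real curve $E\in|-K|$ with $E_\R\neq\varnothing$ and a set $\x\subset E$ of $k$ real points and $l$ pairs of conjugate imaginary points, where $k+2l=m-1$. Let $\A_\alpha$ be the set of curves of class $\alpha$ that pass through $\x$ and do not contain $E$. They all cut on $E$ the same divisor $\x+x_\alpha$. We normalize their equations so that they restrict to one fixed real section on $E$. Then $\A_\alpha$, if non-empty, is an affine space whose dimension is the arithmetic genus $p=p(\alpha)$. The integral nodal curves of geometric genus $g$ form a smooth $g$-dimensional subvariety $V^g_\alpha\subset\A_\alpha$.

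Choose on each $\A_\alpha$ a real quadratic polynomial $\rho$ with positive definite leading part. For generic $\x$ and $\rho$, its restriction to the real locus of $V^g_\alpha$ is a Morse function with a finite set $\mathcal C^g_\alpha$ of critical points (Lemma \ref{generic}). Put
\begin{equation}\label{def}
W^g_\alpha=\sum_{A\in\mathcal C^g_\alpha}(-1)^{c_A+\ind A},\qquad
N^g_{m,k}=\sum_{\alpha\in\lay^m_\R}i^{\hat q(\alpha)-m^2}\,W^g_\alpha .
\end{equation}
Here $c_A$ is the number of cross-point real nodes of $A$, and $\ind A$ is the Morse index. For $d=m=1$ we take $X$ generic, as in \cite{FK}.

\begin{theorem}\label{main}
For all $g$, $m$ and $k$, the number $N^g_{m,k}$ is independent of $E$, $\x$ and $\rho$. It takes the same value on all real del Pezzo surfaces of a given degree $d\le3$ with non-empty real locus.
\end{theorem}

For $g=0$ the set $V^0_\alpha$ is finite, each of its real points is critical of index $0$, and $N^0_{m,k}$ is the number $N_{m,k}$ of \cite{FK} (Remark \ref{zero}). So \cite[Theorem 1.2.1]{FK} is the case $g=0$ of Theorem \ref{main}.

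The numbers $W^g_\alpha$ also have a description without $\rho$. Let $\cH^j_\alpha$ be the relative Hilbert scheme of pairs $(A,Z)$, where $A\in\A_\alpha$ and $Z\subset A$ is a subscheme of length $j$.

\begin{theorem}\label{euler}
For $m\ge2$ and generic $\x$ and $\rho$,
\[
\sum_{j\ge0}\chi(\cH^j_{\alpha,\R})\,\tau^{j+1-p}=\sum_{g=0}^{p}W^g_\alpha\,(\tau^{-1}-\tau)^{g-1}.
\]
\end{theorem}

Thus the $W^g_\alpha$ are real analogues of the BPS numbers of \cite{PT}. This expansion of real Euler characteristics, and its relation with Welschinger signs, are due to G\"ottsche and Shende \cite{GS}.

In genus $0$ the sums vanish for $k\ge2$ \cite[Corollary 1.2.2]{FK}. In positive genus every $k$ gives non-zero invariants. For $d=1$, the next formula determines them in the $m-1$ highest genera.

\begin{theorem}\label{explicit}
Let $d=1$, $m\ge 2$ and $G=\binom m2+1$. Then $N^g_{m,k}=0$ for $g>G$, and modulo $\tau^{m-1}$
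\[
\sum_g N^g_{m,k}\,\tau^{G-g}(1-\tau^2)^{g-1}\equiv
\frac1{(1+\tau)^{k+1}(1-\tau^2)^{l}}\prod_{n\ge1}\frac1{(1+(-\tau)^n)^9(1-\tau^{2n})}.
\]
\end{theorem}

\subsection{Plan of the paper}
Section 2 recalls the properties of $\hat q$ and proves the general position statements. Theorem \ref{euler} is proved in Section 3 and Theorem \ref{main} in Section 4. There, independence of the constraint comes from a monodromy statement obtained by reduction modulo $2$, and independence of the real structure comes from a push-forward formula valid in all genera. Section 5 contains the proof of Theorem \ref{explicit} and a table of values. Section 6 shows that the count through $m+g-1$ points is not invariant.

\section{Preliminaries}
If $m=1$, the only curves of positive genus are the anticanonical curves for $d=1$, and they give $N^1_{1,0}=1$. So this case of Theorem \ref{main} follows from \cite{FK}, and from now on $m\ge2$. We write $\sigma$ for an equation of $E$ and $\tilde A$ for the normalization of a curve $A$.

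\subsection{Basic $\mathrm{Pin}^-$-structures}\label{pin}
For $d=3,2,1$ respectively, the pair $(X,E)$ can be given by a real equation
\begin{equation}\label{models}
\begin{gathered}
F_3(u_0,\dots,u_3)=0,\qquad u_3^2=F_4(u_0,u_1,u_2),\\
u_3^2=u_2^3+F_4(u_0,u_1)u_2+F_6(u_0,u_1),
\end{gathered}
\end{equation}
with $E=\{u_0=0\}$. The ambient space induces the basic $\mathrm{Pin}^-$-structure, and hence a function $\hat q$ on the group $\ker(1+\conj_*)\subset H_2(X)$ of real classes. For $d=2$ there are two such functions, $\pm\hat q$. We select one by fixing the structure on the ambient space.

A \emph{real Morse--Lefschetz family} is a real family $X_t$ of surfaces \eqref{models} over a disc, with non-singular total space, whose only singular fiber $X_0$ has a single node. We use the following facts.

\begin{proposition}[{\cite[2.1.1, 2.1.2, 2.3.2]{FK}}]\label{q}
\leavevmode
\begin{enumerate}
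\item One has $\hat q(a+b)=\hat q(a)+\hat q(b)+2ab$, and $\hat q$ is preserved by real deformations. For $d=2$ the Geiser involution transforms $\hat q$ into $-\hat q$.
\item In a real Morse--Lefschetz family the vanishing class $e$ is real on one side $X^-$ of the wall, and $\hat q(e)=0$. The real classes on the other side $X^+$ are the real classes of $X^-$ orthogonal to $e$. On these classes the two functions $\hat q$ agree.
\end{enumerate}
\end{proposition}

\subsection{Equigeneric families}
In this subsection and the next, $X$ may have one node, lying off $E$. Let $S$ be its minimal resolution, $R\subset S$ the $(-2)$-curve, and $e=[R]$. If $X$ is non-singular, then $S=X$ and all mentions of $R$ are to be ignored.

\begin{lemma}\label{dimension}
An irreducible family $V$ of integral curves of genus $g$ and anticanonical degree $m\ge2$ on $S$ has dimension at most $m+g-1$. In the case of equality its general member is immersed, with branches transversal to $R$. If moreover $S=X$, the general member is nodal.
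\end{lemma}

\begin{proof}
Let $A$ be a general member, $D$ the pull-back of $-K$ to $\tilde A$, and $N=\omega_{\tilde A}(D)$. The space $T_AV$ embeds in $H^0(N(-Y))$, where $Y$ is the ramification divisor of $\tilde A\to S$ \cite[\S2]{CH}. The bundle $N$ has $m+g-1$ independent sections and no base points. This gives the bound, and in the case of equality $Y=0$ and $T_AV=H^0(N)$. A persistent tangency with $R$ would be a base point of $N$.

Now let $S=X$, and suppose that $A$ has two tangent branches or three concurrent ones, centered at points $b_i\in\tilde A$. This persists along $V$, so $H^0(N)\to\bigoplus N_{b_i}$ is not onto. By duality, $\sum b_i-D$ is an effective class. So $m=2$ for a tangency, which needs $p\ge 2$, and $m\le 3$ for a triple point, which needs $p\ge3$. The Hodge inequality $2p-2\le m^2/d-m$ leaves two cases, both with $d=1$.

In the first case $\alpha=-2K$, $g=0$, and $A$ has a tacnode. Then $A$ comes from a plane having contact of order at least $4$ with the branch sextic on the quadric cone. There are finitely many such planes, whereas $\dim V=1$.

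In the second case $m=3$ and $A$ has a triple point $x$. An anticanonical curve $E'$ through $x$ meets $A$ only at $x$. So either $E'$ is singular or $3x\sim\alpha|_{E'}$, and this confines $x$ to a curve. For fixed $x$ the tangent vectors lie in $H^0(N(-b_1-b_2-b_3))$, which has dimension at most $g$. Hence $\dim V\le g+1<m+g-1$.
\end{proof}

Call a constraint \emph{regular} if $x_\alpha\notin\x$ for all effective $\alpha$ of degree $m$, and no effective divisor cuts on $E$ a non-empty part of $\x$. A generic $\x$ is regular. For a regular constraint every member of $\A_\alpha$ has the form $C+jR$, with $C$ integral and transversal to $E$.

The direction of the affine space $\A_\alpha$ is $\sigma H^0(K+\alpha)$. At a curve $A=\{f=0\}$ we identify it with $H^0(\omega_A)$ by $\sigma h\mapsto\operatorname{Res}(h/f)$. For integral $A$, let $\Adj(A)$ be the subspace of forms that are holomorphic on $\tilde A$. It corresponds to the sections $h$ lying in the conductor ideal.

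\begin{lemma}\label{unobstructed}
Let the constraint be regular. Let $\Sigma\to S$ be an unramified map from a connected nodal curve of arithmetic genus $g$, with image cycle in $\A_\alpha$. Then its deformations through $\x$ form a smooth family of relative dimension $g$ over any deformation of $(S,E,\x)$.
\end{lemma}

\begin{proof}
The normal sheaf twisted by $-\x$ is $\omega_\Sigma(x_\alpha)$. Its $H^1$ vanishes, and its $H^0$ is $H^0(\omega_\Sigma)$.
\end{proof}

In particular, an immersed integral curve $A$ lies on a smooth germ $V_A\subset\A_\alpha$ of equigeneric deformations, with tangent space $\Adj(A)$. If $A$ is real, let $c_A$ be the sum of the intersection multiplicities over all pairs of real local branches. For nodal curves this agrees with the previous definition.

\subsection{Critical curves}
Adding $R$ gives inclusions $\A_\alpha\subset\A_{\alpha+e}\subset\cdots$, which stabilize. Let $\A$ be the union; for $S=X$ it is $\A_\alpha$. For a regular constraint we regard its points as integral curves. Let $\rho$ be a real quadratic polynomial on $\A$ with positive definite leading part. Call a real curve $A\in\A$ \emph{critical} if $d\rho_A$ vanishes on $\Adj(A)$.

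Suppose that $b\ne b'\in\tilde A$ have the same image in $X$. Let $\eta_{bb'}$ be a form on $\tilde A$ with simple poles at $b,b'$ and no other poles. It is a section of $\omega_A$, or extends to a section of $\omega_{A+R}$, so it defines a complex tangent vector to $\A$. This vector is determined by the form on $\tilde A$, because $H^0(K+jR)=0$ for all $j$.

\begin{lemma}\label{generic}
If $\x$ and the linear part of $\rho$ are generic, there are finitely many critical curves. Each critical curve $A$ has the properties of the general member in Lemma \ref{dimension}, is a non-degenerate critical point of $\rho|_{V_A}$, and satisfies $d\rho_A(\eta_{bb'})\ne0$ for all pairs $b,b'$ as above.
\end{lemma}

\begin{proof}
The curves of genus $g$ lacking those properties form a set of dimension less than $m+g-1$. An integral curve other than $E$ contains finitely many configurations $\x\subset E$. So for generic $\x$ the curves of genus $g$ in $\A$ form a set of dimension at most $g$, and those lacking the properties form a set of dimension less than $g$.

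Split $\A_\R$ into finitely many equisingular semialgebraic manifolds, on which the subspaces below vary smoothly. Let $T$ be a subbundle of $T\A_\R$ over one of them. By Sard's theorem, for a generic linear form $\lambda$ the section $d(\rho+\lambda)|_T$ of $T^*$ is transversal to zero. Taking $T=\Adj$, of rank $g$, gives all the claims but the last. For the last, let $T$ be spanned by $\Adj$ and the real and imaginary parts of $\eta_{bb'}$. Its rank exceeds $g$, so the section has no zeros.
\end{proof}

Thus, for non-singular $X$, the critical curves are exactly the curves counted in \eqref{def}.

\begin{remark}\label{zero}
The image of a stable map of genus $0$ cannot contain $E$. So for generic $\x\subset E$ every such map through $\x$ is the normalization of a nodal member of $\A_\alpha$, and $\x$ is a regular value of the evaluation map. Moving $\x$ slightly off $E$ does not change the count. Hence $W^0_\alpha$ is the modified Welschinger invariant used in \cite{FK}.
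\end{remark}

\section{Proof of Theorem \ref{euler}}

\subsection{Relative Hilbert schemes}
The next lemma is a version of the transversality results of \cite{FGS,She}.

\begin{lemma}\label{smooth}
For a regular constraint, $\cH^j_\alpha$ is cut out transversally in $\A_\alpha\times X^{[j]}$, and so is smooth of dimension $p+j$. At every point $(A,Z)$, the image of the differential of the projection $\pi:\cH^j_\alpha\to\A_\alpha$ contains $\Adj(A)$.
\end{lemma}

\begin{proof}
The defining equation is $f|_Z=0$. Its differential is $(\sigma h,\varphi)\mapsto\sigma h|_Z+\varphi(f)$, where $\varphi\in\Hom(I_Z,\cO_Z)$.

Work near a point of $Z$, and let $a$ be a function whose restriction to $A$ lies in the conductor $\mathfrak c$. Choose $u\in I_Z$ generating $I_Z\cO_{\tilde A}$. For $v\in I_Z$ we have $av/u\in\cO_A$. So $av=uv'+fv''$, where $v''$ is well defined modulo $u$. Setting $\varphi(v)=v''|_Z$ gives a homomorphism with $\varphi(f)=a|_Z$. This proves the second claim.

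For the first claim it remains to see that $\sigma H^0(\omega_A)$ surjects onto the quotient by $\mathfrak c$. The section $\sigma$ does not vanish at the singular points of $A$. The map $H^0(\omega_A)\to\omega_A/\mathfrak c\,\omega_A$ has a $p$-dimensional source, a $g$-dimensional kernel and a $(p-g)$-dimensional target. Hence it is onto.
\end{proof}

Put $z=\tau^{-1}-\tau$, and for a real curve $A$ let $\zeta(A)=\sum_j\chi(A^{[j]}_\R)\tau^{j+1-p}$.

\begin{lemma}[cf.\ \cite{GS}]\label{nodal}
If $A$ is nodal, then $\zeta(A)=\sum_I(-1)^{c(I)}z^{p-1-|I|}$. The sum runs over the $\conj$-invariant sets $I$ of nodes, and $c(I)$ is the number of cross-points in $I$.
\end{lemma}

\begin{proof}
For a smooth real curve of genus $g$ the series is $z^{g-1}$. The subschemes of length $j\ge2$ supported at a node form a chain of $j-1$ projective lines. Conjugation preserves each line at a cross-point. At a solitary node it reverses the chain, and the middle line, if there is one, has a circle as real locus. So the punctual series of a cross-point, a solitary node and a pair of imaginary nodes are
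\[
\frac{1-\tau-\tau^2}{(1-\tau)^2},\qquad\frac{1+\tau-\tau^2}{1-\tau^2},\qquad\frac{1-\tau^2+\tau^4}{(1-\tau^2)^2}.
\]
The same fractions with numerator $1$ are the series of the preimages in $\tilde A$. Hence $\zeta(A)$ is obtained from $z^{g-1}$ by multiplying by $z-1$, $z+1$ or $z^2+1$ for each such node or pair. Expanding the product gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{euler}}
Let $\psi$ be a constructible function and $\rho$ a continuous semialgebraic function on a real algebraic set. Put
\[
\mu\psi(a)=\psi(a)-\int_{F_a}\psi\,d\chi ,
\]
where $F_a$ is the intersection of the closed $\varepsilon$-ball at $a$ with $\{\rho=\rho(a)-\delta\}$, for $0<\delta\ll\varepsilon\ll1$. Integration over these Milnor fibers commutes with proper direct images of constructible functions \cite{MP}, and so does $\mu$.

Apply this to the constant function $1$ on $\cH^j_{\alpha,\R}$ and the proper maps $\pi$ and $\rho\circ\pi$. It shows that the jump of $\chi(\{\rho\circ\pi\le c\})$ at a value $c$ is the Euler integral of $\mu(\pi_*1)$ over $\{\rho=c\}$. Over a non-critical curve, $\rho\circ\pi$ is a submersion by Lemma \ref{smooth}. Its Milnor fibers there are discs, so $\mu(\pi_*1)$ vanishes at that curve. Therefore the left-hand side in Theorem \ref{euler} is the sum of $\mu\zeta(A)$ over the critical curves $A$.

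A critical curve $A$ is nodal. By the surjectivity in the proof of Lemma \ref{smooth}, its nodes can be smoothed independently in $\A_\alpha$. So the nearby curves keeping a set $I$ of nodes form a submanifold $V_I$, and near $A$
\[
\zeta=\sum_I(-1)^{c(I)}z^{p-1-|I|}\,\mathbf 1_{V_{I,\R}}.
\]
If $I$ omits a node, then $T_AV_I$ contains some $\eta_{bb'}$. By Lemma \ref{generic}, $A$ is then a regular point of $\rho|_{V_{I,\R}}$, and this term contributes $0$. If $I$ consists of all the nodes, the Milnor fiber in $V_{I,\R}$ has the homotopy type of a sphere of dimension $\ind A-1$. Hence $\mu\zeta(A)=(-1)^{c_A+\ind A}z^{g-1}$. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Switch to sheaves}
To compare curves $E$ with different real loci we must let $E$ acquire a node. We control this degeneration through its monodromy.

Let $\mathcal T$ be the scheme over $\Z[1/3]$ that parametrizes the following data:
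\begin{itemize}
\item a plane cubic $E$, either smooth or with one node;
\item $9-d$ smooth points of $E$ whose blow-up $X$ is a del Pezzo surface;
\item smooth points $x_1,\dots,x_{m-1}$ of $E$.
\end{itemize}
We regard $E$ as a curve in $X$. The scheme $\mathcal T$ and its divisor $\mathcal N$ of nodal cubics are smooth over $\Z[1/3]$. The variety $\mathcal N_\C$ is irreducible. Also, $\mathcal N$ has points in characteristic $2$: take general points on a nodal cubic. Put $B=\mathcal T\smallsetminus\mathcal N$, and let $B^{\rm reg}\subset B_\C$ be the locus of regular constraints.

Fix a class $\alpha$ of degree $m$ that contains an integral curve. It is a line, a conic, or nef and big, so $H^1(K+\alpha)=0$ on all our complex surfaces. Hence the spaces $\A_\alpha$ form an affine bundle over $B^{\rm reg}$. Let $J\to B^{\rm reg}$ be the family of relative compactified Jacobians. Its fiber consists of the pairs formed by a curve $A\in\A_\alpha$ and a torsion-free sheaf on $A$ of rank $1$ and Euler characteristic $1$.

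\begin{proposition}\label{lisse}
The higher direct images with compact support of $\Q_3$ under $J\to B^{\rm reg}$ are restrictions of lisse sheaves defined on the whole of $B$.
\end{proposition}

The proof describes sheaves on $X$ by their restriction to $E$, as in \cite{Ra}. It then uses Laumon's compactification of spaces of flags \cite{Lau}, stratified as in \cite{Ku}.

\begin{proof}
\emph{Step 1: bundles on $E$.}
Let $M\to B$ be the moduli space of one-dimensional sheaves $F$ on $X$ with $c_1=\alpha$ and $\chi=1$, stable with respect to $-K$. Since $\chi=1$, it is a fine moduli space, projective over $B$ \cite{Lan}. It is smooth over $B$, because $\Ext^2(F,F)=\Hom(F,F\otimes K)^*=0$.

Let $\iota:E\to X$ be the inclusion and $G=L\iota^*F$. For $P\in\Pic^0E$, duality and adjunction give
\[
\mathbb H^1(G\otimes P^{-1})^*=\Hom(F,\iota_*P),\qquad \mathbb H^{-1}(G\otimes P^{-1})=\Hom(\iota_*P,F(-E)).
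\]
The sheaves $F$, $\iota_*P$ and $F(-E)$ are stable, with Euler characteristics $1$, $0$ and $1-m<0$. So both groups vanish.

Consider the Fourier--Mukai transform on $E$ that sends $\cO_x$ to $L_x=\cO(x-x_1)$. By this vanishing it sends $G$ to a vector bundle $V$ of rank $m$. In $K_0(E)$ the class of $G$ is that of $\bigoplus_{i=1}^m\cO_{x_i}$, where $x_m=x_\alpha$. So $\det V=\bigotimes L_{x_i}$ does not depend on $F$. In the exact sequence
\[
\Ext^1(F,F)\to\Ext^1(G,G)\to\Ext^2(F,F(-E))=\Hom(F,F)^*
\]
the middle term is $\Ext^1(V,V)$ and the last term is one-dimensional. Hence the first map is onto the kernel of the trace. Therefore $M$ is smooth over the stack of bundles on $E$ with this determinant.

\emph{Step 2: flags.}
For $\mathbf a\in\Z^{m-1}$, let $Q^{\mathbf a}\to M$ be the projective scheme of flags of subsheaves $V_1\subset\dots\subset V_m=V$, where $V_i$ has rank $i$ and degree $a_i$ for $i<m$. Consider the proper map
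\[
\delta=(\det V_i)_{i<m}:\ Q^{\mathbf a}\to P^{\mathbf a}=\prod_{i<m}\Pic^{a_i}(E/B).
\]
It is smooth. Indeed, $\Ext^2$ vanishes on a smooth curve, so the stack of all such flags, with $V$ arbitrary, is smooth over the product of the stacks of the rank one sheaves $V_i/V_{i-1}$. Each of these stacks is smooth over $B$. Its determinant map to $\Pic$ is equivariant under $\Pic^0$, and hence smooth. Fixing $\det V$ and applying Step 1 gives the claim. Consequently $R\delta_*\Q_3$ is lisse, that is, has lisse cohomology sheaves.

\emph{Step 3: removing the boundary.}
Let $\delta_\circ^{\mathbf a}$ be the restriction of $\delta$ to the open set $Q^{\mathbf a}_\circ$ of flags of subbundles. We show that $R(\delta_\circ^{\mathbf a})_!\Q_3$ is lisse, by descending induction on $\sum a_i$. For large $\sum a_i$ the scheme $Q^{\mathbf a}$ is empty.

Given a flag, let $\bar V_i$ be the saturation of $V_i$, let $b_i\ge a_i$ be its degree, and put $\bar L_j=\bar V_j/\bar V_{j-1}$. For $j\le i$ put $V_{ij}=V_i\cap\bar V_j$. Then
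\[
V_{ij}/V_{i,j-1}=\bar L_j(-D_{ij}),\qquad D_{jj}\ge D_{j+1,j}\ge\dots\ge D_{mj}=0 .
\]
Stratify $Q^{\mathbf a}$ by $\mathbf b$ and the degrees of the divisors $D_{ij}$. The only stratum with $\mathbf b=\mathbf a$ is $Q_\circ^{\mathbf a}$.

Given the saturated flag and the divisors, we recover the $V_{ij}$ in the order of decreasing $i$ and increasing $j$. To choose $V_{ij}$ is to lift the inclusion $\bar L_j(-D_{ij})\subset\bar L_j(-D_{i+1,j})$ to $V_{i+1,j}/V_{i,j-1}$. The latter sheaf maps onto $\bar L_j(-D_{i+1,j})$ with a torsion kernel of fixed length. So the lifts form an affine space of fixed dimension.

Thus, up to a universal homeomorphism, each stratum is a tower of affine bundles over $Q_\circ^{\mathbf b}\times_BY$. Here $Y$ is the product of symmetric powers of $E$ that parametrizes the divisors $D_{ij}-D_{i+1,j}$. The formula $\det\bar V_i=(\det V_i)(\sum_jD_{ij})$ defines a map $P^{\mathbf a}\times_BY\to P^{\mathbf b}$. Up to shift and twist, the direct image with compact support from the stratum is obtained by pulling back $R(\delta_\circ^{\mathbf b})_!\Q_3$ along this map and pushing forward along the smooth proper projection $P^{\mathbf a}\times_BY\to P^{\mathbf a}$. For $\mathbf b\ne\mathbf a$ it is lisse by induction. Step 2 and the exact sequences of the stratification complete the induction step.

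\emph{Step 4: conclusion.}
Pull back $R(\delta^{\mathbf 0}_\circ)_!\Q_3$ along the section $(L_{x_1}\otimes\dots\otimes L_{x_i})_{i<m}$ of $P^{\mathbf 0}\to B$. Over $B^{\rm reg}$ the bundles $L_{x_1},\dots,L_{x_m}$ are distinct. So $V$ has a flag with these quotients exactly when $V\cong\bigoplus L_{x_i}$, and then the flag is unique. This condition means that $G\cong\bigoplus\cO_{x_i}$, or equivalently that the support of $F$ lies in $\A_\alpha$. These supports are integral, so such sheaves $F$ form $J$.

For such $V$ every subsheaf of degree $0$ is a subbundle. So the bijection from our space of flags to $J$ is proper, and it identifies the direct images.
\end{proof}

\subsection{Change of the constraint}

\begin{proposition}\label{constraint}
Let $(X_t,E_t,\x_t)$ be a real family over a disc, with all $X_t$ non-singular and the constraint regular for $t\ne0$. Suppose that $E_0$ is smooth or has one node, and that $\x_0$ consists of distinct smooth points of $E_0$. Then for every real class $\alpha$ of degree $m$, the number $\chi(\cH^j_{\alpha,\R})$ is the same for all real $t\ne0$.
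\end{proposition}

\begin{proof}
First consider the lisse sheaves of Proposition \ref{lisse}. They are tame along $\mathcal N$, since its generic point has characteristic $0$. Take the strict henselization of $\mathcal T$ at a point of $\mathcal N$ of characteristic $2$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, the tame fundamental group of the complement of $\mathcal N$ in it is $\prod_{\ell\ne2}\Z_\ell(1)$. So the inertia group at the generic point of $\mathcal N$ acts through a profinite group of odd order. Since $\mathcal N_\C$ is irreducible, no power of the monodromy around any point of $\mathcal N(\C)$ has the eigenvalue $-1$.

Our family, with its real structure forgotten, is induced by a map from the disc to $\mathcal T(\C)$. So the groups $H^*_c(J_t;\Q)$ form local systems on the punctured disc, and their monodromy has no eigenvalue $-1$. If $E_0$ is smooth, the monodromy is trivial.

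The same then holds for $H^*_c(\cH^n_{\alpha,t};\Q)$ with $n\ge2p$, because $\cH^n_\alpha$ is a projective bundle over $J$ \cite{AK}. To reach all $j$ we use the support theorem of \cite{MS,MY}. It concerns a family of integral locally planar curves over a smooth base, with smooth relative Hilbert schemes. It states that the direct image of $\Q$ from each Hilbert scheme is a sum of shifts of the complexes $IC(\Lambda^iR^1)$, $0\le i\le p$, where $R^1$ is the first cohomology of the smooth curves, and that all of these occur for length $n\ge p$. By Lemma \ref{smooth} it applies over the total space of the bundle $\A_\alpha$ on $B^{\rm reg}$. Now push forward with compact supports to $B^{\rm reg}$. It follows that, for every $j$, the groups $H_c^*(\cH^j_{\alpha,t};\Q)$ form local systems whose monodromy $T$ has no eigenvalue $-1$.

Identify the fibers over $t>0$ and $t<0$ through the upper half-disc. Complex conjugation gives involutions $c_+$ and $c_-$ whose product is $T^{\pm1}$. Both conjugate $T$ to $T^{-1}$, so they interchange its generalized eigenspaces for $\lambda$ and $\lambda^{-1}$. Only $\lambda=1$ contributes to their traces. On that eigenspace $c_+$ and $c_-$ are conjugate by the unipotent square root of $T$. Hence their traces are equal.

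By the Lefschetz formula, the alternating sum of the traces is the compactly supported Euler characteristic $\chi_c(\cH^j_{\alpha,\R})$. By Lemma \ref{smooth} it equals $(-1)^{p+j}\chi(\cH^j_{\alpha,\R})$.
\end{proof}

\subsection{Push-forward formula}
Consider a real Morse--Lefschetz family $X_t$ with constraints $(E_t,\x_t)$. We assume that, for all small real $t$ including $0$, the curve $E_t$ is smooth and $\x_t$ is generic in the sense of Lemma \ref{generic}.

\begin{proposition}\label{wall}
For every $g$ and every real class $\alpha$ of degree $m$ on $X^-$,
\[
W^g_\alpha(X^-)=W^g_{\alpha+(\alpha e)e}(X^-).
\]
If $\alpha e=0$, then also
\[
W^g_\alpha(X^+)=\sum_{n\in\Z}W^g_{\alpha+ne}(X^-).
\]
\end{proposition}

For $g=0$ this is the real Abramovich--Bertram formula, see \cite{Br}. We use the degeneration of Abramovich--Bertram and Vakil \cite{AB,V}. The additional work lies in controlling the limits of critical curves.

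\begin{proof}
\emph{Step 1: the setting.}
Put $t=s^2$. In complex coordinates near the node the family is $uv=w^2-s^2$. It has two small resolutions, the closures of the graphs of $(w-s)/u$ and $(w+s)/u$, and $s\mapsto-s$ interchanges them. Let $S_s$ be the fibers of the first one, so that $S=S_0$ resolves $X_0$.

Of the two lifts of $\conj$, one preserves both resolutions and the other interchanges them. Changing the sign of $t$ if necessary, we may assume that the former covers $s\mapsto\bar s$. Then real $s$ give $X^-$ and imaginary $s$ give $X^+$.

Choose a generic real quadratic polynomial $\rho$, with positive definite leading part, on $\bigcup_nH^0(S,\alpha+ne)$. For $\beta\in\alpha+\Z e$, the spaces $H^0(S_s,\beta)$ with $s\ne0$ extend to a vector bundle whose central fiber lies in $H^0(S,\beta)$. Extend $\rho$ from this fiber to a real family of quadratic polynomials. If $\beta e=0$, the bundle comes from the $t$-disc, and we let the family depend on $t$ only. It is then real on both sides of the wall. What follows applies to all polynomials close enough to $\rho$, so we may use generic ones on $X^\pm$.

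\emph{Step 2: critical curves do not escape to infinity.}
Let $A_n=\{f_n=0\}\subset S_{s_n}$ be curves of class $\beta$ and genus $g$, critical for $\rho_n$, where $s_n\to0$ and $\rho_n\to\rho$. Passing to a subsequence, we may assume that $f_n/\|f_n\|\to f$, that the normalizations converge to a stable map $\Sigma\to S$, and that the subspaces $\Adj(A_n)$ converge to a subspace $\Lambda$. Let $A=\{f=0\}$.

The space $\Lambda$ contains the image of the trace map $H^0(\omega_\Sigma)\to H^0(\omega_A)$. Indeed, by curve selection the same limits are attained along a holomorphic one-parameter family of stable maps. A section of $\omega_\Sigma$ extends to this family. Its trace is a holomorphic family of sections of $K+\beta$, lying in $\Adj$ on the general fiber.

Suppose that $\|f_n\|\to\infty$. The restrictions of the $f_n$ to the anticanonical curves are bounded, so $f=\sigma h$. As a vector of $\sigma H^0(K+\beta)$, the section $f$ corresponds to the form $\operatorname{Res}(1/\sigma)$, the holomorphic form on $E\subset A$. Some component of $\Sigma$ covers $E$, and the pull-back of this form to that component has as trace a non-zero multiple of the form. Hence $f\in\Lambda$, so there are $v_n\in\Adj(A_n)$ with $v_n\to f$. Writing $\rho^{(2)}$ for the leading part of $\rho$, we get
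\[
0=(d\rho_n)_{f_n}(v_n)/\|f_n\|\longrightarrow 2\rho^{(2)}(f)>0,
\]
a contradiction. So $A=C+jR$ lies in $\A_\beta$, and $d\rho_C$ vanishes on the traces of all sections of $\omega_\Sigma$.

\emph{Step 3: the limits.}
One component of $\Sigma$ maps birationally to $C$, and the others are contracted in $X_0$. Holomorphic forms on $\tilde C$ extend by zero to $\Sigma$. So $C$ is critical, and Lemma \ref{generic} applies to it.

Suppose that two points $b,b'\in\tilde C$ were glued in $\Sigma$, or joined by contracted components. Then $\eta_{bb'}$ would extend to a section of $\omega_\Sigma$, contrary to that lemma. Hence each connected contracted piece is attached at a single point $b$.

The branches of $C$ are smooth and transversal to $R$, so $\tilde C$ is immersed in the total space of the family $X_t$. Take a small disc $\Delta_b\subset\tilde C$ around $b$, and a local function on that total space which is a coordinate on $\Delta_b$. Consider the part of $\tilde A_n$ that converges to $\Delta_b$ together with the attached piece. It has one boundary circle, and by the argument principle the function has degree $1$ on it. So it is a disc, converging smoothly to $\Delta_b$. In particular $C$ has genus $g$, and nothing is attached away from the node.

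Let $\Omega\subset\tilde C$ be the preimage of $R$. It consists of $Ce$ points. We may choose the coordinates so that $u$ is a coordinate on $\Delta_b$ for all $b\in\Omega$. On the corresponding disc of $\tilde A_n$, the function $u$ has one zero, and there $w=s_n$ or $w=-s_n$. In the first case $(w-s_n)/u$ converges, and nothing is attached at $b$. In the second case $(w+s_n)/u$ converges. The identity
\[
(w-s_n)/u=(w+s_n)/u-2s_n/u
\]
then shows that one copy of $R$ is attached at $b$. Thus $\Sigma=\Sigma_I$, the curve $\tilde C$ with a copy of $R$ attached at each point of a subset $I\subset\Omega$, and $\beta=[C]+|I|e$.

\emph{Step 4: the converse.}
Take a critical curve $C$ of genus $g$ and any $I\subset\Omega$. The map $\Sigma_I\to S$ is unramified. By Lemma \ref{unobstructed} its deformations are smooth over the $s$-disc, and the central fiber is $V_C$. For $s\neq0$ they are normalizations of immersed integral curves, because $S_s$ contains no curve of class $e$. Since $C$ is a non-degenerate critical point, each nearby fiber contains exactly one complex critical point $A_I$ of the complexified polynomial. By Steps 2 and 3, every critical curve on $X^\pm$ with class in $\alpha+\Z e$ is one of the $A_I$, for a unique pair $(C,I)$.

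\emph{Step 5: reality and signs.}
By Step 3, the set $I$ records to which small resolution each disc lifts. So $\conj$ sends $A_I$ to $A_{\bar I}$ on $X^-$, and to $A_{\Omega\smallsetminus\bar I}$ on $X^+$. If $A_I$ is real, then $\ind A_I=\ind C$, because the germs $V_{A_I}$ converge smoothly to $V_C$.

Let $\Omega$ consist of $r$ real points and $r'$ imaginary pairs, and let $I$ contain $a$ real points. Put $\epsilon_b=1$ for $b\in I$ and $\epsilon_b=0$ otherwise. The discs of $A_I$ near $b$ and $b'$ have intersection number
\[
(\Delta_b+\epsilon_bR)(\Delta_{b'}+\epsilon_{b'}R)\equiv\Delta_b\Delta_{b'}+\epsilon_b+\epsilon_{b'}\pmod 2 .
\]
The imaginary intersection points of two real discs come in pairs. Hence $c_{A_I}\equiv c_C+a(r-a)\pmod2$.

Put $\varepsilon=(-1)^{c_C+\ind C}$. The contribution of $C$ to $W^g_{[C]+ne}(X^-)$ is
\begin{equation}\label{contribution}
\varepsilon\sum_{a+2a'=n}(-1)^{a(r-a)}\binom ra\binom{r'}{a'} .
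\end{equation}
It is symmetric under $n\mapsto Ce-n$, which gives the first formula.

If $\alpha e=0$, then $r$ is even. The sum of \eqref{contribution} over $n$ is then $\varepsilon2^{r'}$ for $r=0$ and $0$ for $r>0$. On $X^+$, the curve $A_I$ is real exactly when $r=0$ and $I$ contains one point of each imaginary pair. There are $2^{r'}$ such curves, each of class $\alpha$ and sign $\varepsilon$. This gives the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Independence of $\rho$ follows from Theorem \ref{euler}.

Fix $d$, $m$ and $k$. Consider the real triples $(X,E,\x)$ in which $X$ is a possibly singular surface \eqref{models}, the curve $E$ is smooth with $E_\R\ne\varnothing$ or has a single cross-point node, and $\x$ lies in the smooth locus of $E$. These triples form a connected manifold. Indeed, for given $E$ the equations of $X$ form an affine space. If $E_\R$ has two components, they can be merged through a cross-point away from $\x$. Finally, the curves $E$ with connected real locus form a connected family, and so do the configurations $\x$ on them.

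Join two generic triples by a generic piecewise analytic path. As long as $X$ is non-singular, each $W^g_\alpha$ is preserved by Proposition \ref{constraint} and Theorem \ref{euler}, and $\hat q$ is preserved by Proposition \ref{q}(1). The path meets singular surfaces finitely many times, each time in a family to which Proposition \ref{wall} applies.

At such a wall, split the layer of $X^-$ into cosets modulo $e$. By Proposition \ref{q},
\[
\hat q(\alpha+ne)=\hat q(\alpha)+2n\,\alpha e .
\]
If $\alpha e$ is odd, the terms of $\alpha$ and $\alpha+(\alpha e)e$ cancel, by the first formula of Proposition \ref{wall}. If $\alpha e$ is even, then $\hat q$ is constant on the coset, and the coset contains exactly one real class of $X^+$. By the second formula, the coset contributes the same amount as this class. Hence $N^g_{m,k}$ is the same on both sides.

It remains to consider the choice between $\pm\hat q$ for $d=2$. For even $m$ the two functions agree on the layer. For odd $m$ the Geiser involution, together with the invariance just proved, gives $N^g_{m,k}=-N^g_{m,k}$. So in that case the sum vanishes for either choice. \qed

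\section{Proof of Theorem \ref{explicit}}

\subsection{Explicit formulas}\label{formulas}
By Theorem \ref{main} we may take the surface with $X_\R=\mathbb{RP}^2\sqcup4S^2$. Its layer consists of the single class $\alpha=-mK$, with $p=G$ and $\hat q(\alpha)=m^2$ \cite[\S5.4]{FK}. Put $U=X\smallsetminus E$.

A subscheme of a curve $A\in\A_\alpha$ splits into a part supported on $\x+x_\alpha$ and a part $Z\subset U$. The curve is smooth at $\x+x_\alpha$, so the first part contributes the factor $(1-\tau)^{-k-1}(1-\tau^2)^{-l}$ to $\sum_j\chi_c(\cH^j_{\alpha,\R})\tau^j$. Any $Z$ of length $n\le m-2$ imposes independent conditions on $K+\alpha=-(m-1)K$ \cite{DR}. So the curves of $\A_\alpha$ containing it form an affine space of dimension $p-n$. Since $\chi=(-1)^{p+j}\chi_c$ for $\cH^j_{\alpha,\R}$, we obtain, modulo $\tau^{m-1}$,
\[
\sum_j\chi(\cH^j_{\alpha,\R})\tau^j\equiv\frac{\sum_n\chi_c(U^{[n]}_\R)\tau^n}{(1+\tau)^{k+1}(1-\tau^2)^l}.
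\]
The real form of G\"ottsche's formula follows from the cell decomposition of the punctual Hilbert schemes (see \cite{KR}). It reads
\[
\sum_n\chi_c(U_\R^{[n]})\tau^n=\prod_{n\ge1}(1+(-\tau)^n)^{-\chi_c(U_\R)}(1-\tau^{2n})^{-(\chi(U)-\chi_c(U_\R))/2}.
\]
Here $\chi(U)=11$ and $\chi_c(U_\R)=9$. Theorem \ref{euler} now gives the result. \qed

\subsection{First values}
The table lists the polynomials $\sum_gN^g_{m,k}z^g$. Their constant terms are taken from \cite{FK}.
\[
\begin{array}{c|c|l}
d&(m,k)&\\ \hline
1&(1,0)&8+z\\
1&(2,1)&30+7z+z^2\\
2&(2,1)&6+z\\
2&(4,1)&36+18z+6z^2+z^3\\
2&(4,3)&8z+4z^2+z^3\\
3&(3,0)&2+z
\end{array}
\qquad
\begin{array}{c|c|l}
d&(m,k)&\\ \hline
3&(3,2)&z\\
3&(4,1)&6+3z\\
3&(4,3)&3z\\
3&(5,0)&12+6z+3z^2\\
3&(5,2)&3z^2\\
3&(5,4)&-6z+3z^2
\end{array}
\]
We computed the other terms on the surfaces with real loci $\mathbb{RP}^2\sqcup4S^2$, $4S^2$ and $\mathbb{RP}^2\sqcup S^2$. On the first two, all real classes are multiples of $K$. On the third, the relevant classes are $-K$, $-K+L$ and $-2K-L$, where $L$ is one of the three real lines. All these classes have weight $+1$ in \eqref{def}.

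One always has $W^p_\alpha=1$. The argument of Section \ref{formulas} gives $W^{p-1}_\alpha=\chi(X_\R)-k-1$ whenever $K+\alpha$ has no base points in $U$. This leaves only $d=2$, $m=4$, $g=1$, where $W^1_\alpha=\chi(\cH^2_{\alpha,\R})+2$. The same argument applies there once we remove from $U^{[2]}$ the affine plane of fibers of $X\to\mathbb P^2$, since these lie on no curve of $\A_\alpha$. It gives $\chi(\cH^2_{\alpha,\R})=16$ for $k=1$ and $6$ for $k=3$.

\section{Concluding remarks}

\subsection{Point constraints only}\label{naive}
The most direct extension of \cite{FK} would count the real curves of genus $g$ through $m+g-1$ generic points, with the weights $i^{\hat q([A])-m^2}(-1)^{c_A}$. This count is not invariant.

\begin{proposition}
On a cubic surface with $X_\R=\mathbb{RP}^2\sqcup S^2$, this count for $m=5$ and $g=1$, with three real points and one imaginary pair, depends on the points.
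\end{proposition}

\begin{proof}
The real classes of degree $5$ that contain integral curves are $\alpha_i=-2K-L_i$, where $L_1,L_2,L_3$ are the real lines. Each is very ample, has weight $+1$, and satisfies $\alpha_i^2=7$ and $p=2$. Five generic points determine a Lefschetz pencil in $|\alpha_i|$. Its singular members are integral, since two components with genera adding up to $2$ would have total degree at least $6$. Let $b_i$ be the number of real base points. Computing the Euler characteristic of the real blow-up at the base points shows that the count is $\sum_i(3-b_i)$. With three real constraint points, each $b_i$ is $3$ or $5$.

Place four of the points generically on a plane section $E$, and take the fifth to be a generic real point. Each pencil then contains the union of $E$ and a conic. There is one further base point on $E$ and one on the conic, and both are simple and real.

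If two of the four points are real, then all $b_i=5$. After a small perturbation the count is $-6$. If none of the four is real, we obtain a pencil in $|\alpha_1|$ with exactly three real base points. Perturb it to a generic pencil, and take its three real base points and one imaginary pair of base points as a new constraint. Then $b_1=3$, and the count is at least $-4$.
\end{proof}

\subsection{Open questions}
In genus $0$, all the numbers $N^0_{m,k}$ are given by closed formulas \cite[Theorem 5.4.1]{FK}. Theorem \ref{explicit} covers only the highest genera, and we have no formula for the intermediate ones. We have also not treated the conic bundles of \cite{FK2}. For $K^2\le0$ a new argument would be needed, since the proofs above use that $-K$ is ample.

\end{document}
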